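\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\orb}{(-1)^{F_L}{\cal I}_4}
\newcommand{\W}{{\cal W}}
\newcommand{\cD}{{\cal D}}
\newcommand{\bD}{{\bf D}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
\vspace*{60pt}
{\LARGE \bf A Regular Geometry}\\[7pt]
{\LARGE \bf for Stable non-BPS D-particles}
\vskip 50pt
{\bf Abstract}
\end{center}
\begin{quotation}
\small
We construct the classical geometry of a large number of stable non-BPS
D-particles in type IIB theory on $T^4/\orb$. The solution known so far has a
naked singularity, and we show that on a rectangular torus no rearrangement of
the particles gives a stable equilibrium. On a suitably skew torus, such as
that of the $D_4$ lattice, there is a range of volumes in which the
D-particles are free of tachyons and attract each other. In this range they
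form thin shells, located where their own backreaction has raised the volume
of the torus to its critical value. We obtain these solutions in closed form.
They have neither a horizon nor a naked singularity, their curvature and string
coupling can be made small, and they exist with any shape and any number of
centres. The no-force condition holds on them at the full non-linear level.
We also prove a BPS type of bound on the mass of maximal initial data made of
non-BPS D-particles, and show that it is saturated precisely by the shells.
\end{quotation}
\end{titlepage}

\tableofcontents

\section{Introduction}

A stack of BPS D-branes can be studied either through its open strings or
through the curved background that it produces. The second description relies
on the possibility of bringing many branes together, which supersymmetry
guarantees. Stable non-BPS D-branes \cite{Sen,BG} have an equally precise open
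string description, but it has proved difficult to find a regular classical
geometry built out of them.

The best studied example is the D-particle of type IIB theory on $T^4/\orb$.
On a rectangular torus it has no tachyon when all radii are at least
$R_c=\sqrt{\alpha'/2}$, and the one-loop force vanishes when they all equal
$R_c$ \cite{GS}. Eyras and Panda \cite{EP} derived its long distance fields
from the boundary state. Assuming that the absence of force survives the
non-linear corrections, they determined part of the geometry up to a free
parameter. They also suggested that the D-particle saturates a BPS type of
bound, although it is not supersymmetric.

The field equations for coincident D-particles at the critical radii were then
solved by Bertolini, Di Vecchia, Frau, Lerda, Marotta and Russo \cite{BDFLMR}
(see also \cite{Lozano}). The solution has a naked repulson singularity, and
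it repels a probe at second order. These authors asked whether some other
bound state of the same constituents has an acceptable geometry, and whether a
mechanism like the enhan\c{c}on \cite{JPP} could be at work \cite{BDFLMR,BL}.
Later proposals changed the constituents. After tachyon condensation the
branes attract \cite{LS}, but the resulting solution is again singular, and its
proposed resolution involves tensionless branes \cite{Bain}. Alternatively one
can consider a black hole with the same charge \cite{ACGL}. At the critical
radii its extremal mass is $\sqrt2$ times that of the D-particles, and it has
a singular horizon which repels them.

In this article we show that a regular geometry exists, and that it is made of
the original D-particles. Two facts are involved. Firstly, the sign of the
long distance force is determined by the {\it volume} of the torus, whereas
the absence of tachyons is determined by its {\it shortest closed geodesic}.
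For the rectangular tori used in the works above, stability excludes
attraction. For a torus associated to a denser sphere packing it does not.
Secondly, a D-particle increases the volume of the torus in its vicinity.
Hence an attracting cloud of D-particles has an equilibrium size, at which the
local volume is critical.

Let $V$ be the volume of the torus at infinity in units of $(2\pi R_c)^4$, and
let $e^{2\chi(y)}$ be the local volume, so that $\chi_\infty=\frac12\ln V$.
For the torus of the $D_4$ lattice we may take any $\frac12<V<1$. In the
string frame we find
\begin{align}
ds_{10}^2&=-H^{-1/2}dt^2+H^{1/2}\,dy^m dy^m+e^{\chi-\chi_\infty}ds^2_{T^4}\,,
\nonumber\\
e^{\Phi}&=g\,H^{1/4}e^{\chi-\chi_\infty}\,,\qquad
H=\frac{1+\sin2\chi}{1+\sin2\chi_\infty}\,,\qquad
\chi=\chi_\infty\,(1-f_K)\,,
\label{ten}
\end{align}
together with a twisted R-R potential given in (\ref{solution}). Here $K$ is
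any compact region of $\mathbb{R}^5$ with smooth boundary, not necessarily
connected. The function $f_K$ equals one on $K$, is harmonic outside and
vanishes at infinity. The D-particles lie on the boundary of $K$, distributed
like the charge on a conductor, and their number $N$ is proportional to its
capacity. In terms of the mass $M_0$ of one D-particle, the total mass is
\begin{equation}
M=NM_0\sqrt{V\,(1-\sin\ln V)}\;<\;NM_0
\label{mass-intro}
\end{equation}
for every $K$. We prove that this is the least mass of any maximal initial
data with $N$ D-particles in the effective theory, and that only the solutions
(\ref{ten}) attain it. For $V\geq1$ the least mass is $NM_0$, and it is never
attained.

Some of the ingredients are known. Outside a spherical shell the fields belong
to the general spherical vacuum family of \cite{BDFLMR}, and solutions
depending on one harmonic function correspond to null geodesics of the static
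sigma model \cite{CG}. Shells with a flat interior are familiar for BPS
sources \cite{JPP,JMPR,Denef}, and so are their non-spherical versions
\cite{shapes,Bolognesi}. In our case there is no supersymmetry and the
constituents do not become massless on the shell. The bound is of the kind
found by Gibbons and Hull \cite{GH}, with the central charge replaced by a
fake superpotential \cite{CD}, and we derive it using the conformal method of
\cite{SY}.

The plan is the following. In Section 2 we find the stability region and the
long distance force on a general torus, and write down the low energy action.
In Section 3 we construct the solutions and discuss their range of validity.
In Section 4 we probe them with a D-particle and exclude equilibrium for
$V\geq 1$. Section 5 contains the bound, and Section 6 some comments.
Appendix A shows that the bound is sharp for $V\geq1$, and Appendix B deals
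with the massless fields that the D-particle does not excite.

\section{Stable non-BPS D-particle on a General Torus}

We take $T^4=\mathbb{R}^4/2\pi\Lambda$ for an arbitrary lattice $\Lambda$, and
define
\begin{equation}
V=\frac{{\rm vol}(\mathbb{R}^4/\Lambda)}{R_c^4}\,,\qquad
L=\min_{0\neq\lambda\in\Lambda}\frac{|\lambda|}{R_c}\,,\qquad
s=\frac{L^4}{V}\,.
\end{equation}
The number $s$ depends only on the shape of the torus. All the D-particles are
placed on the same fixed plane, and move in its five spatial directions $y^m$.

\subsection{The Stability Region}

The only open string states that can be tachyonic are the NS groundstates
$|\lambda\rangle$ with winding $\lambda\in\Lambda$. The orbifold projection
keeps the combinations $|\lambda\rangle-|-\lambda\rangle$, and so removes
$\lambda=0$ \cite{Sen,BG,GS}. The remaining ones have
\begin{equation}
m_\lambda^2=\frac{|\lambda|^2}{\alpha'^2}-\frac{1}{2\alpha'}
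=\frac1{2\alpha'}\left(\frac{|\lambda|^2}{R_c^2}-1\right).
\label{open-mass}
\end{equation}
Strings joining two separated D-particles are heavier. There is therefore no
tachyon exactly when $L\geq1$, that is,
\begin{equation}
V\geq 1/s\,.
\label{stable}
\end{equation}

A rectangular lattice has $s\leq1$, with equality for the cubic one. On the
other hand, the lattice $D_4=\{x\in\mathbb{Z}^4:\sum x_i\ {\rm even}\}$ has
minimal length $\sqrt2$ and a fundamental cell of volume $2$. Any multiple of
it thus has $s=2$. This is the largest possible value, since the Hermite
constant in four dimensions is $\sqrt2$ \cite{CS}.

\subsection{Long Distance Interaction}

The lattice enters the cylinder amplitude of \cite{GS,EP} only through the
winding sum $\Theta_\Lambda=\sum_{\lambda}e^{-\pi\tau|\lambda|^2/R_c^2}$. The
interaction energy of two D-particles at a distance $y$ is
\begin{equation}
E(y)=-\frac{1}{2\sqrt{8\pi^2\alpha'}}\int_0^\infty\frac{d\tau}{\tau^{3/2}}\,
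e^{-\frac{y^2\tau}{2\pi\alpha'}}
\left\{\Theta_\Lambda\,\frac{f_3^8-f_2^8}{f_1^8}
-4\,\frac{f_3^4f_4^4}{f_1^4f_2^4}\right\},
\end{equation}
where $f_1,\dots,f_4$ are the standard oscillator functions of $e^{-\pi\tau}$.
Large distances correspond to $\tau\to0$. Poisson resummation gives
$\Theta_\Lambda\simeq1/(V\tau^2)$, and by the modular transformations of the
$f_i$ the two oscillator terms behave as $16\tau^4$ and $16\tau^2$. The curly
bracket becomes $16\tau^2(1/V-1)$, and we obtain
\begin{equation}
E(y)\simeq\frac{4\pi\alpha'}{y^3}\left(1-\frac1V\right),
\label{force}
\end{equation}
with corrections exponentially small in $y/\sqrt{\alpha'}$. The shape has
dropped out, and we call $V=1$ the {\it critical volume}.

Comparing (\ref{stable}) with (\ref{force}), we see that whenever $s>1$ there
is a window
\begin{equation}
1/s<V<1
\label{window}
\end{equation}
in which the D-particles have no tachyon and attract. At the critical volume
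of such a torus all the modes (\ref{open-mass}) are massive. For $D_4$ the
lightest have $2\alpha'm_\lambda^2=\sqrt2-1$. There is then no Bose-Fermi
degeneracy, but the massless exchange still cancels, which is all that we
shall need.

\subsection{The Low Energy Action}

The D-particle excites the six-dimensional metric and dilaton $\varphi$, the
volume of the torus, and one twisted R-R 1-form $A$ \cite{EP}. These fields
form a consistent truncation of the $(1,1)$ supergravity \cite{BDFLMR}.
Neither the mass of the D-particle nor the kinetic term of $A$ depends on the
shape of the torus, which can therefore be held constant. Writing the local
volume as $e^{2\chi}$ and choosing $\varphi=0$ at infinity, the Einstein frame
action is
\begin{align}
S={}&\frac1{2\kappa^2}\int d^6x\sqrt{-g}\left[{\cal R}-(\partial\varphi)^2
-(\partial\chi)^2-\frac14e^{\varphi}F_{\mu\nu}F^{\mu\nu}\right]\nonumber\\
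&-q\sum_{\rm particles}\int\left(e^{-\varphi/2-\chi}\,ds-A\right),
\label{action}
\end{align}
where
\begin{equation}
\kappa^2=\frac{32\pi^3g^2\alpha'^2}{V}\,,\qquad
q=M_0\sqrt V\,,\qquad M_0=\frac{1}{g\sqrt{2\alpha'}}\,.
\label{constants}
\end{equation}
For $V=1$ this is the action of \cite{BDFLMR,BL}, with their four scalars set
to $\eta_a=\chi/2$. The first term of the particle action is
$M_0\,g\,e^{-\Phi}$ times the string frame line element, since
$e^{\Phi}=g\,e^{\varphi+\chi-\chi_\infty}$ and the string metric is
$e^{\varphi}g_{\mu\nu}$. The charge is fixed by the cylinder amplitude. Indeed,
the exchange of $A$, the graviton, $\varphi$ and $\chi$ gives
\begin{equation}
E(y)=\frac{\kappa^2}{4\pi^2y^3}
\left[q^2-\left(\frac38+\frac18+\frac12\right)M_0^2\right],
\end{equation}
which agrees with (\ref{force}) for the values (\ref{constants}).

\section{Spacetime Description}

We now solve the equations of (\ref{action}), sources included, treating the
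D-particles as a continuous distribution. This approximation is examined in
Section 3.3.

\subsection{The Static Equations}

A static electric configuration can be written as
\begin{equation}
ds_6^2=-e^{2U}dt^2+e^{-2U/3}\gamma_{mn}dy^mdy^n\,,\qquad A=A_0\,dt\,.
\end{equation}
Up to a total derivative,
$\sqrt{-g}\,{\cal R}=\sqrt\gamma\,({\cal R}_\gamma-\frac43|\nabla U|^2)$. We
change variables to
\begin{equation}
U=\frac34\psi+\frac12\sigma\,,\qquad \varphi=-\frac12\psi+\sigma\,,
\end{equation}
and denote by $\nu$ the number density with respect to $\gamma$, multiplied by
$\kappa^2q$. The action reduces to
\begin{equation}
\frac1{2\kappa^2}\int dt\,d^5y\sqrt\gamma\left[{\cal R}_\gamma-|\nabla\psi|^2
-\frac43|\nabla\sigma|^2-|\nabla\chi|^2+\frac12e^{-2\psi}|\nabla A_0|^2
-2\nu P\right],
\end{equation}
where
\begin{equation}
P=e^{\psi-\chi}-A_0
\end{equation}
is the energy of a D-particle at rest, in units of $q$. Varying the fields at
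fixed $\sqrt\gamma\,\nu$, we find $\Delta\sigma=0$ and
\begin{align}
\Delta\chi&=-\nu\,e^{\psi-\chi}\,,\label{e-chi}\\
\Delta\psi&=\tfrac12e^{-2\psi}|\nabla A_0|^2+\nu\,e^{\psi-\chi}\,,
\label{e-psi}\\
\nabla\cdot(e^{-2\psi}\nabla A_0)&=2\nu\,,\label{e-A}\\
{\cal R}_{mn}(\gamma)&=\partial_m\psi\,\partial_n\psi
+\tfrac43\partial_m\sigma\,\partial_n\sigma+\partial_m\chi\,\partial_n\chi
-\tfrac12e^{-2\psi}\partial_mA_0\,\partial_nA_0\,.\label{e-gamma}
\end{align}
Varying the positions of the particles gives
\begin{equation}
\nu\,\nabla P=0\,.
\label{e-part}
\end{equation}
If $\nu$ contains a surface layer, the delta function terms in these equations
are the junction conditions.

\subsection{The Shell Solution}

Let us introduce
\begin{equation}
z(\chi)=\cos\chi+\sin\chi\,,\qquad w(\chi)=\cos\chi-\sin\chi\,,
\end{equation}
which satisfy $z'=w$, $w'=-z$ and $z^2+w^2=2$. We assume
$-\pi/4<\chi_\infty<0$, so that $z_\infty=z(\chi_\infty)$ is positive. This
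covers the window (\ref{window}), because $\frac12\ln2<\pi/4$. We take
\begin{equation}
\gamma_{mn}=\delta_{mn}\,,\qquad \sigma=0\,,\qquad
e^{\psi}=\frac{z_\infty}{z(\chi)}\,,\qquad
A_0=z_\infty\,\frac{w(\chi)}{z(\chi)}-w_\infty\,.
\label{solution}
\end{equation}
Differentiating with respect to $\chi$,
\begin{equation}
\psi'=-\frac wz\,,\qquad e^{-2\psi}A_0'=-\frac2{z_\infty}\,,\qquad
\psi''=\frac12e^{-2\psi}A_0'^{\,2}=1+\psi'^{\,2}=\frac2{z^2}\,.
\label{identities}
\end{equation}
By the last relation the right hand side of (\ref{e-gamma}) vanishes, and the
terms in $|\nabla\chi|^2$ cancel in (\ref{e-psi}). Equations (\ref{e-chi}),
(\ref{e-psi}) and (\ref{e-A}) become, in this order,
\begin{equation}
-z\,\Delta\chi=z_\infty\nu\,e^{-\chi}\,,\qquad
-w\,\Delta\chi=z_\infty\nu\,e^{-\chi}\,,\qquad
-\Delta\chi=z_\infty\nu\,.
\label{three}
\end{equation}
Away from the particles they all say that $\chi$ is harmonic. On the particles
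they are compatible if and only if $z=w=e^{-\chi}$, which means $\chi=0$.
{\it The D-particles must sit where the torus has the critical volume.}

This is the boundary condition of a conductor. Let $K\subset\mathbb{R}^5$ be a
compact region with smooth boundary and connected complement, and let $f_K$ be
its equilibrium potential, as defined below (\ref{ten}). By the maximum
principle $0<f_K\leq1$, and by the Hopf lemma $-\Delta f_K$ is a strictly
positive surface density on $\partial K$. Hence
\begin{equation}
\chi=\chi_\infty(1-f_K)\,,\qquad
\nu=\frac{|\chi_\infty|}{z_\infty}\,(-\Delta f_K)
\label{conductor}
\end{equation}
solves (\ref{three}) with a positive density of particles. Finally,
\begin{equation}
P=w_\infty+\frac{z_\infty}{z}\left(e^{-\chi}-w\right)
=w_\infty+z_\infty\chi^2+O(\chi^3)\,.
\label{potential}
\end{equation}
Its gradient vanishes on both sides of $\partial K$, so (\ref{e-part}) holds
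too. We have thus solved all the equations. Passing to the string frame and
setting $H=e^{-2\psi}$, we arrive at (\ref{ten}).

Since $\chi_\infty<\chi\leq0$, we have $z_\infty<z\leq1$, and all the metric
coefficients are bounded above and below. There is no horizon, the interior of
$K$ is flat, and the curvature is bounded apart from the surface term of the
D-particles themselves. Moreover, the local volume is nowhere smaller than
$V$. In the window (\ref{window}), a D-particle is therefore free of tachyons
at every point of the geometry.

Integrating $\nu$, we obtain the number of particles in terms of the capacity
of $K$:
\begin{equation}
\kappa^2q\,z_\infty N=|\chi_\infty|\,{\rm Cap}(K)\,,\qquad
{\rm Cap}(K)=\int d^5y\,|\nabla f_K|^2\,.
\label{number}
\end{equation}
Any shape can be rescaled so as to hold a given $N$. The spatial metric is
$e^{-\psi/2}\delta_{mn}$, and its ADM mass is
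\begin{equation}
M=\frac1{\kappa^2}\oint_\infty\nabla\psi\cdot dS
=-\frac{w_\infty}{\kappa^2z_\infty}\oint_\infty\nabla\chi\cdot dS
=Nq\,w_\infty\,.
\label{mass}
\end{equation}
Using $w^2=1-\sin2\chi$ and $q=M_0\sqrt V$, this is (\ref{mass-intro}). The
state is bound, because for $x=-\chi>0$
\begin{equation}
e^{-\chi}=e^x>1+x>\cos x+\sin x=w(\chi)\,.
\label{ineq}
\end{equation}
At the lower end of the $D_4$ window, $V\to\frac12$, the binding energy is
about $9.5\%$ of $NM_0$.

\subsection{Examples and Range of Validity}

An explicit family with centres at arbitrary points $y_a$ is
\begin{equation}
\chi(y)=\min\left\{0,\;\chi_\infty+\frac{\kappa^2q\,z_\infty}{8\pi^2}
\sum_a\frac{N_a}{|y-y_a|^3}\right\}.
\label{multi}
\end{equation}
Here $K$ is the region where the second entry is non-negative, and for generic
parameters its boundary is smooth. When the centres are far apart, there is a
nearly spherical shell of $N_a$ particles around each of them. When they
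approach, the shells deform and merge, at no cost in energy.

If in (\ref{multi}) we take one centre, set $\chi_\infty=0$ and keep only the
second entry, then (\ref{solution}) is the solution of \cite{BDFLMR}. Its
singularity is the zero of $z$ at $\chi=3\pi/4$, a value which the shells never
approach. For small $\chi_\infty$ and $\delta=\chi-\chi_\infty$ we have
$H\simeq1+2\delta$. The ten-dimensional Einstein metric then deviates from flat
space by $\delta\cdot{\rm diag}(\frac74,\frac14,\dots,\frac14)$, and the
dilaton by $\frac32\delta$, in agreement with the boundary state computation of
\cite{EP}.

A single spherical shell has coordinate radius
\begin{equation}
r_0^3=\frac{2\sqrt2\,\pi\,z_\infty}{\sqrt V\,|\chi_\infty|}\;gN\,\alpha'^{3/2}\,.
\end{equation}
Let us keep $V$ fixed in the window and take
\begin{equation}
g\ll1\,,\qquad N\gg g^{-4}\,.
\label{regime}
\end{equation}
The local coupling $e^\Phi$ lies between $g$ and $g/\sqrt{z_\infty V}$, and the
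curvature in string units is of order $(gN)^{-2/3}$. The distance between
neighbouring particles on the shell is
\begin{equation}
d\sim\left(r_0^4/N\right)^{1/4}\sim\sqrt{\alpha'}\,(g^4N)^{1/12}
\gg\sqrt{\alpha'}\,.
\end{equation}
The exchange of massive closed strings and Kaluza-Klein modes is thus
exponentially suppressed, and the open strings between different particles are
heavy. The field of one particle at its neighbour is of order
$g\alpha'^{3/2}/d^3\sim N^{-1/4}$. In the regime (\ref{regime}) the surface
layer is therefore the average of many well separated weak sources, each of
which is described by the particle action in (\ref{action}).

\section{No-force Condition at the Critical Volume}

\subsection{The D-particle as a Probe}

The action of a slow D-particle in the background (\ref{solution}) is
\begin{equation}
S_{\rm probe}\simeq q\int dt\left[-P
+\frac12\,\frac{z\,e^{-\chi}}{z_\infty}\,\dot y^m\dot y^m\right].
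\end{equation}
By (\ref{potential}) and (\ref{ineq}), $P$ takes its absolute minimum
$w_\infty$ throughout $K$ and is larger outside. The probe is bound to the
shell, and its energy there is $qw_\infty=M/N$. On $K$ the coefficient of
$\dot y^2$ is constant as well. Hence the two properties assumed in \cite{EP},
a constant potential and a flat metric for the probe, hold exactly in the
region of critical volume. Outside it both fail at order $\chi^2$, as
$ze^{-\chi}=1-\chi^2+O(\chi^3)$.

The same formula explains the repulsion found in \cite{BDFLMR}. The potential
pushes a probe towards $\chi=0$ from either side. If the torus is critical at
infinity, this drives the particles apart.

\subsection{Rectangular Tori}

For $s\leq1$, a stable D-particle requires $V\geq1$. We now show that {\it for
$V\geq1$ there is no static solution with $N>0$ in which the particles sit at
local minima of $P$}. No spatial symmetry is assumed, and $\gamma$ need not be
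flat. We only require that $\gamma$ is complete with one asymptotically flat
end, and that the fields are continuous and piecewise smooth. The density $\nu$
has compact support, and consists of a bounded part and possibly surface
layers.

Suppose that such a solution exists. By (\ref{e-chi}), $\chi$ is superharmonic
and not constant, so that $\chi>\chi_\infty\geq0$. Thus $1-e^{-2\chi}$ has a
positive lower bound on the support of $\nu$. From
(\ref{e-chi})--(\ref{e-A}) we compute
\begin{align}
\Delta P={}&-2\nu\,e^{2\psi}\left(1-e^{-2\chi}\right)\nonumber\\
&+e^{\psi-\chi}\left[\tfrac12e^{-2\psi}|\nabla A_0|^2
+|\nabla(\psi-\chi)|^2\right]-2\nabla\psi\cdot\nabla A_0\,.
\label{lapP}
\end{align}
On a surface layer the first term makes the jump in the normal derivative of
$P$ negative. Then $P$ decreases on at least one side, and has no local minimum
there. So there are no layers.

Where $\nu>0$ we have $\nabla P=0$, which implies $\Delta P=0$ and
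$\nabla(\psi-\chi)=e^{\chi-\psi}\nabla A_0$. Equation (\ref{lapP}) then reads
$2\nu=b\cdot\nabla A_0$, with
\begin{equation}
b=\frac{\left(\frac12e^{-\chi}+e^{\chi}\right)e^{-\psi}\,\nabla A_0-2\nabla\psi}
{e^{2\psi}\left(1-e^{-2\chi}\right)}\,.
\end{equation}
This vector field is bounded, and we set it to zero where $\nu=0$. The Gauss
law (\ref{e-A}) becomes
\begin{equation}
\nabla\cdot(e^{-2\psi}\nabla A_0)-b\cdot\nabla A_0=0
\end{equation}
in all of space. Since $A_0$ vanishes at infinity, the maximum principle
\cite{GT} gives $A_0=0$. Therefore $\nu=0$, which contradicts $N>0$.

\section{A BPS Type of Bound}

The mass (\ref{mass}) is linear in the charge and independent of the shape of
the shell, as it would be for a BPS state. To explain this we define the
continuously differentiable function
\begin{equation}
\W(\chi)=\begin{cases}
e^{-\chi}\,,&\chi\geq0\,,\\
\cos\chi-\sin\chi\,,&-\pi/4\leq\chi\leq0\,,\\
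\sqrt2\,,&\chi\leq-\pi/4\,.
\end{cases}
\end{equation}
It satisfies
\begin{equation}
\W^2+\W'^{\,2}\leq2\,,\qquad \W\leq e^{-\chi}\,.
\label{W-ineq}
\end{equation}
The first inequality is strict exactly for $\chi>0$, and the second exactly for
$\chi<0$.

\subsection{Derivation of the Bound}

Consider initial data for (\ref{action}) on a connected, complete spin manifold
$\Sigma$ with no boundary and one asymptotically flat end. Let $h$ be the
metric, $k$ the extrinsic curvature and $n\geq0$ the number density of
D-particles. We assume that the slice is maximal, ${\rm tr}\,k=0$. The
particles may move, and there may be magnetic fields and radiation. The density
has compact support and may include layers on finitely many disjoint closed
hypersurfaces. The fields are smooth up to these hypersurfaces from each side,
and $h$, $\varphi$, $\chi$ are continuous across them. At infinity $h-\delta$,
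$\varphi$ and $\chi-\chi_\infty$ fall off as $r^{-3}$, while $k$, the momenta
and the field strength fall off as $r^{-4}$. Each derivative gives one more
power of $1/r$.

We shall show that {\it all such data satisfy}
\begin{equation}
M\geq Nq\,\W(\chi_\infty)\,.
\label{bound}
\end{equation}

In terms of the electric displacement $D$ and of $\cD=e^{-\varphi/2}D$, the
Gauss and Hamiltonian constraints are
\begin{align}
\nabla\cdot D&=2\kappa^2q\,n\,,\label{gauss}\\
{\cal R}_h&=|\nabla\varphi|^2+|\nabla\chi|^2+\tfrac12|\cD|^2
+2\kappa^2q\,n\,e^{-\varphi/2-\chi}+{\cal E}\,.\label{ham}
\end{align}
The quantity ${\cal E}\geq0$ collects $|k|^2$, the magnetic energy and the
kinetic energies of the scalars and the particles. It can also accommodate the
energy of the shape moduli.

Since ${\cal R}_h\geq0$, the equation
\begin{equation}
-\tfrac{16}3\Delta u+{\cal R}_hu=0\,,\qquad u\to1\ \text{at infinity},
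\end{equation}
has a positive, continuous and piecewise smooth solution. It is obtained by
minimising the integral in (\ref{conf}) below. The metric $\tilde h=u^{4/3}h$
has zero scalar curvature, delta function terms included. With the
normalisation
$2\kappa^2M=\oint(\partial_nh_{mn}-\partial_mh_{nn})\,dS^m$, its mass
$\tilde M$ is related to $M$ by
\begin{equation}
2\kappa^2(M-\tilde M)=\tfrac{16}3\oint_\infty u\nabla u\cdot dS
=\int_\Sigma\left(\tfrac{16}3|\nabla u|^2+{\cal R}_hu^2\right).
\label{conf}
\end{equation}
We use the positive mass theorem in the form proved in \cite{LL}. On a
five-dimensional spin manifold, an asymptotically flat metric of class
$C^0\cap W^{1,5}_{-p}$, $p\geq3/2$, with non-negative distributional scalar
curvature has non-negative mass, and the mass vanishes only for Euclidean
space. Our $\tilde h$ is Lipschitz and falls off as $r^{-3}$, so the theorem
applies and $\tilde M\geq0$.

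Next we multiply (\ref{gauss}) by $u^2e^{-\varphi/2}\W$ and integrate by parts:
\begin{align}
2\kappa^2q\int_\Sigma u^2n\,e^{-\varphi/2}\W={}&2\kappa^2qN\,\W(\chi_\infty)
\nonumber\\
&-\int_\Sigma u^2\,\cD\cdot\left(2\W\nabla\ln u-\tfrac12\W\nabla\varphi
+\W'\nabla\chi\right).
\label{parts}
\end{align}
Substituting (\ref{ham}) in (\ref{conf}), using (\ref{parts}) and completing
the squares, we find
\begin{align}
&2\kappa^2\left[M-\tilde M-Nq\,\W(\chi_\infty)\right]\nonumber\\
&\quad=\int_\Sigma u^2\Big\{\tfrac{16}3\left|\nabla\ln u-\tfrac3{16}\W\cD\right|^2
+\left|\nabla\varphi+\tfrac14\W\cD\right|^2
+\left|\nabla\chi-\tfrac12\W'\cD\right|^2\nonumber\\
&\qquad\qquad+\tfrac14\left(2-\W^2-\W'^{\,2}\right)|\cD|^2
+2\kappa^2q\,n\,e^{-\varphi/2}\left(e^{-\chi}-\W\right)+{\cal E}\Big\}\,.
\label{squares}
\end{align}
By (\ref{W-ineq}) every term on the right is non-negative, and (\ref{bound})
follows.

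\subsection{Saturation of the Bound}

Let $N>0$ and $\chi_\infty>-\pi/4$, which includes all the vacua where the
D-particle is stable. The shells saturate (\ref{bound}), by (\ref{mass}).
Conversely, suppose that equality holds. Then $\tilde M=0$, so that
$\Sigma=\mathbb{R}^5$ and $\tilde h=\delta$, and each term in (\ref{squares})
vanishes. In particular ${\cal E}=0$, and the data are time symmetric.

Define $\psi=-2\varphi$. The first two squares give $u=e^{3\psi/8}$, that is,
$h=e^{-\psi/2}\delta$. Let $\bD^m=\sqrt h\,D^m$ and $\nu=\kappa^2q\sqrt h\,n$.
With respect to the flat metric we have $\nabla\cdot\bD=2\nu$ and
$\cD_m=e^\psi\bD_m$, and the vanishing of the squares becomes
\begin{equation}
\nabla\psi=\tfrac12\W\,e^\psi\,\bD\,,\qquad
\nabla\chi=\tfrac12\W'e^\psi\,\bD\,.
\label{flow}
\end{equation}

In the open set $\chi>0$ the fourth term of (\ref{squares}) forces $\bD=0$, so
$\chi$ is locally constant there. If this set were not empty, a level set of
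$\chi$ would be both open and closed. Then $\chi$ would be a positive constant
and $\bD$ would vanish everywhere, contrary to $N>0$. Likewise $\chi$ is
locally constant where $\chi<-\pi/4$, and this set is empty because
$\chi_\infty>-\pi/4$.

Thus $-\pi/4\leq\chi\leq0$, where $\W=w$ and $\W'=-z$. Equations (\ref{flow})
now imply $\nabla(ze^\psi)=0$, and therefore
\begin{equation}
e^\psi=\frac{z_\infty}{z}\,,\qquad \bD=-\frac2{z_\infty}\nabla\chi\,,\qquad
-\Delta\chi=z_\infty\nu\,.
\end{equation}
The last equation gives $\chi>\chi_\infty$, so we must have $\chi_\infty<0$.
The fifth term of (\ref{squares}) confines $\nu$ to the compact set
$K=\{\chi=0\}$. Hence $\chi$ is harmonic outside $K$, and equals
$\chi_\infty(1-f_K)$. We have recovered (\ref{solution}) and
(\ref{conductor}).

We conclude that {\it for $e^{-\pi/2}<V<1$ the bound is saturated exactly by
the shells, and for $V\geq1$ it reads $M>NM_0$}. In the second case $NM_0$ is
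approached by dispersing the particles, as shown in Appendix A. This settles
the suggestion of \cite{EP} within the theory (\ref{action}). At the critical
radius the D-particle mass is indeed the coefficient of a sharp BPS type of
bound, but a macroscopic state saturates it only if the volume at infinity is
below the critical one.

\section{Comments}

We have found that a large number of stable non-BPS D-particles does admit a
classical description, which answers the question raised in \cite{BDFLMR}. The
critical volume has to be reached at the position of the particles rather than
at infinity, and the torus has to be skew enough for this to happen without
tachyons. The resulting solutions are weakly curved and weakly coupled. They
have the degeneracy and the minimising property of BPS configurations, with no
supersymmetry.

The extremal black hole of \cite{ACGL} with the same charge has constant $\chi$
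and mass $\sqrt2\,Nq$. Since $w_\infty<\sqrt2$, the shells are lighter. They
are macroscopic superextremal bound states, whose constituents are themselves
superextremal and attract each other. This illustrates the distinction between
the weak gravity and repulsive force conditions emphasised in \cite{HRR}. Note
also that the inequality $s\leq2$ says precisely that a tachyon-free D-particle
has $M_0\leq\sqrt2\,q$. The extremal value is reached only on the $D_4$ torus,
at the edge of its stability region.

The bound (\ref{bound}) concerns the fields in (\ref{action}) and the shape
moduli. In Appendix B we include all the other massless bosons, among them the
twisted scalars that play a role in \cite{LS,Bain}. Provided that the mass of
the D-particle depends smoothly on them, they cannot lower the energy at second
order when $V$ is close enough to one. We have not determined whether this
extends to the whole window, nor have we studied the non-linear time evolution.

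We do not claim that the shells are absolutely stable in string theory, since
other branes carry the same twisted charge. For example, at zero $B$-field
sixteen wrapped non-BPS D4-branes, one for each choice of $\mathbb{Z}_2$ Wilson
lines, have the charge of four D-particles. Their mass is $4VM_0$, which is
smaller than that of four particles on the shell. As the modes
(\ref{open-mass}) are massive, we expect such a conversion to require
tunnelling, at a rate exponentially small in $1/g$. We have not computed this
rate.

\appendix

\section{Appendix: Dilute Clouds}

Here we show that for $V\geq1$ the constant in $M>NM_0$ cannot be improved.
Choose a smooth $\nu\geq0$ of compact support in $\mathbb{R}^5$ with
$\int\nu=\kappa^2qN$, and let $\bD$ be its Coulomb field,
$\nabla\cdot\bD=2\nu$. Consider time symmetric data with $\varphi=0$,
$\chi=\chi_\infty$, $h=\Omega^{4/3}\delta$ and $\sqrt h\,D^m=\bD^m$. The only
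constraint left is
\begin{equation}
-\tfrac{16}3\Delta\Omega=\tfrac12|\bD|^2\,\Omega^{-3}
+2\nu\,e^{-\chi_\infty}\,\Omega^{-1}\,.
\end{equation}
The constant $1$ is a subsolution. Solving the linear equation with $\Omega=1$
on the right hand side gives a supersolution, so there is a solution
$\Omega\geq1$ tending to one at infinity. The quantity $2\kappa^2M$ is the
integral of the right hand side, and hence
\begin{equation}
M\leq NM_0+\frac1{4\kappa^2}\int d^5y\,|\bD|^2\,.
\end{equation}
If the cloud is dilated by a factor $\ell$ at fixed $N$, the last term scales
as $\ell^{-3}$. Therefore $M\to NM_0$.

\section{Appendix: The Other Massless Fields}

Besides the metric and the dilaton, the $(1,1)$ supergravity contains 24
vectors, a closed 3-form $H_3=dB$, and 80 scalars described by a symmetric
matrix ${\cal M}\in SO(4,20)$. In the Einstein frame these enter
$2\kappa^2{\cal L}$ as \cite{Sen6}
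\begin{equation}
\tfrac18{\rm Tr}\,\partial{\cal M}\,\partial{\cal M}^{-1}
-\tfrac14e^{\varphi}{\cal M}_{IJ}F^I_{\mu\nu}F^{J\mu\nu}
-\tfrac1{12}e^{-2\varphi}H_{\mu\nu\rho}H^{\mu\nu\rho}\,,
\end{equation}
together with the coupling $\frac12\eta_{IJ}B\wedge F^I\wedge F^J$, where
$\eta$ is the invariant metric. We consider maximal data which are a small
perturbation of a shell at fixed $N$, with the fall-off of Section 5.

The twisted scalars vanish on the totally geodesic subspace of the moduli space
parametrised by the metric and the $B$-field on $T^4$. Let $\zeta$ be the
distance from this subspace, and define $\chi$ by projecting to its nearest
point. Let $e$ be the unit vector along the charge of the D-particle, and let
$D$ and $F$ be the components of the displacement and of the magnetic 2-form
along $e$. The constraints change in four ways.

\begin{enumerate}
\item The moduli space has non-positive curvature, so the projection does not
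increase lengths. The gradient energy of ${\cal M}$ is thus at least
$|\nabla\chi|^2+|\nabla\zeta|^2$.

\item The matrix ${\cal M}$ differs from its value at the nearest orbifold
point by boosts of rapidity at most $2\zeta$, so that
$e^T{\cal M}e\leq\cosh2\zeta$. By the Cauchy-Schwarz inequality the electric
energy is at least
$\frac12|\cD|^2/\cosh2\zeta\geq(\frac12-\zeta^2)|\cD|^2$.

\item The mass of the D-particle has no term linear in the twisted scalars,
because its boundary state has no twisted NS-NS part \cite{BG,EP}. We assume
that the tree level mass is a smooth function of them, as is appropriate when
the modes (\ref{open-mass}) are massive. For small $\zeta$ it is then at least
$q\,e^{-\varphi/2-\chi}(1-c\,\zeta^2)$. The constant $c>0$ depends on the
torus at the shell, but not on $g$, $N$ or $V$. We have not computed it.

\item The Gauss law acquires the term $\pm\ast(H_3\wedge F)$. To second order,
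the energy of these two forms is at least
$\frac12e^{-2\varphi}|H_3|^2+\frac12e^\varphi|F|^2
\geq e^{-\varphi/2}|H_3||F|$.
\end{enumerate}

We still have ${\cal R}_h\geq0$, and the steps leading to (\ref{squares}) can
be repeated. The new terms are of second order, and can be evaluated on the
background. There $u^2e^{-\varphi/2}=e^\psi$ and $\cD=-2\nabla\chi/z$. Since
$H_3$ is exact and $F$ is closed, $\int H_3\wedge F=0$. We may therefore
replace the coefficient $e^\psi w$ of $H_3\wedge F$ in (\ref{parts}) by
$e^\psi w-z_\infty=-2e^\psi\sin\chi$. Dropping the non-negative terms, we
obtain to second order
\begin{align}
2\kappa^2(M-Nq\,w_\infty)\geq{}&\int d^5y\left[|\nabla\zeta|^2
-\frac{4|\nabla\chi|^2}{z^2}\,\zeta^2-2c\,z_\infty\nu\,\zeta^2\right]
\nonumber\\
&+\int_\Sigma e^\psi\left(1-2|\sin\chi|\right)|H_3||F|\,.
\label{second}
\end{align}
The second integral is non-negative for $|\chi_\infty|\leq\pi/6$, and so in all
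of the window (\ref{window}).

For the first one, write $f=f_K$. Expanding
$\int|\nabla\zeta-\zeta\nabla f/2f|^2\geq0$ and integrating by parts gives the
Hardy inequality
\begin{equation}
\int d^5y\,|\nabla\zeta|^2\geq\int d^5y\,\zeta^2
\left[\frac{|\nabla f|^2}{4f^2}+\frac12(-\Delta f)\right],
\label{hardy}
\end{equation}
where we used $f=1$ on the support of $\Delta f$. By (\ref{conductor}),
$|\nabla\chi|=|\chi_\infty||\nabla f|$ and
$z_\infty\nu=|\chi_\infty|(-\Delta f)$. Suppose that $|\chi_\infty|\leq\frac14$.
As $z'\leq\sqrt2$,
\begin{equation}
z\geq1-\sqrt2\,|\chi_\infty|(1-f)\geq f\geq4|\chi_\infty|f\,,
\end{equation}
so the first term on the right of (\ref{hardy}) dominates the term in
$|\nabla\chi|^2$ in (\ref{second}). The second dominates the term in $\nu$ if
$4c|\chi_\infty|\leq1$. Hence, for
\begin{equation}
|\chi_\infty|\leq\min\left\{\frac14,\frac1{4c}\right\},
\end{equation}
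no perturbation of the massless bosonic fields lowers the mass at second
order. This range is independent of $N$ and of the shape of the shell.

\end{document}
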